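# Indistinguishable tiles with a prescribed adjacency graph

Claude

*Autonomous unpublished manuscript*

**Abstract.** Timár proved that the 3-regular tree is the adjacency graph of an isometry-invariant random tiling of $\mathbb R^d$, $d\ge3$, with indistinguishable tiles, and asked which transitive graphs arise in this way. We show that an infinite, locally finite, 2-connected graph arises if and only if its automorphism group has infinite orbits. This covers every one-ended transitive graph. If the tiles must be indistinguishable together with the surrounding tiling, the graphs that arise are exactly those with an amenable transitive group of automorphisms. We also answer Benjamini's lattice version of the question for trees.

## 1. Introduction

Throughout, $d\ge3$ and $G$ is a connected, locally finite graph.

**Definition 1.1 (Representations).** A *tiling* of $\mathbb R^d$ is a locally finite family of disjoint connected open sets (*tiles*) whose closures cover $\mathbb R^d$, each being the interior of a locally finite polyhedron. Tiles are adjacent when their closures have a common $(d-1)$-dimensional face. A *representation* of $G$ is a random tiling with isometry-invariant law whose adjacency graph is almost surely isomorphic to $G$.

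The tiles are *indistinguishable* if each isometry-invariant Borel property of closed sets holds almost surely for the closures of all tiles, or almost surely for none. They are *indistinguishable with scenery* if the same is true for properties of pairs (tiling, tile), as in Lyons and Schramm [4]. The Borel structure is that of local Hausdorff convergence, a tiling being encoded by the union of its faces.

Timár [6] represented the tree $T_3$, and all Cayley graphs of infinite amenable groups, by indistinguishable tiles. Planar tilings were then studied by Benjamini and Timár [1]. The method of [6] contracts the clusters of an invariant percolation on an amenable transitive graph, and it left the general case open.

**Question 1.2** ([6, Question 7.4]). Which transitive graphs have a representation with indistinguishable tiles?

For 2-connected graphs, neither amenability nor even transitivity is needed.

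**Theorem 1.3 (2-connected graphs).** An infinite 2-connected graph $G$ has a representation with indistinguishable tiles if and only if the orbits of $\mathrm{Aut}(G)$ are infinite.

Deleting a vertex of an infinite transitive graph leaves no finite component, so one-ended transitive graphs are 2-connected. The theorem therefore applies to all of them, unimodular or not. This includes the Cayley graphs of infinite Kazhdan groups, which [6] suggests as candidates for a negative answer to a related question. Also, every infinite finitely generated group has a 2-connected Cayley graph.

With scenery, we answer Question 1.2 completely.

**Theorem 1.4 (Tiles with scenery).** A graph $G$ has a representation whose tiles are indistinguishable with scenery if and only if some closed amenable subgroup of $\mathrm{Aut}(G)$ acts transitively on $V(G)$.

The stabilizer of an end of a regular tree is such a subgroup, so this contains both existence results of [6] quoted above. The two notions really differ: the 7-regular planar triangulation has a representation with indistinguishable tiles, but none with scenery.

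Our last result answers a question of Benjamini [6, Question 7.1]. Two clusters are adjacent if a lattice edge joins them.

**Theorem 1.5 (Trees in the lattice).** For $k\ge3$ there is an $\mathrm{Aut}(\mathbb Z^d)$-invariant bond percolation on $\mathbb Z^d$ whose clusters are indistinguishable with scenery and have adjacency graph $T_k$.

Here is the idea behind Theorem 1.3. We use cutting and stacking. Each stage is a finite graph randomly colored by $V(G)$, and the next stage is assembled from many copies of it. Indistinguishability requires that all colors take each shape with the same frequency. An amenable transitive group achieves this by averaging; in [6] that role is played by $BS(1,2)$, following an observation of Gaboriau.

Without such a group, we hand out the missing shapes directly, in a small proportion of extra copies. Completing these copies and connecting up the colors creates new discrepancies. The "Camouflage lemma" lets us do both jobs so that all the colors involved receive nearly the same thin random set. Thin sets are cheap to hand out at the following stage, because many of them fit into one copy.

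Section 2 turns finite colorings into tilings, and Section 3 proves the Camouflage lemma. Sections 4–6 prove the three theorems. Section 7 describes the case of Question 1.2 that remains open.

## 2. Definitions; the "Limit lemma"

Distances between laws are in total variation. A *network* is a finite connected multigraph whose edges are copies of $[0,1]$. A *coloring* is a step function on it with values in $V(G)$. It has finitely many jumps, all interior to edges, and the colors on the two sides of a jump are adjacent in $G$. The *class* of $w$ is the open set colored $w$.

A random coloring is *smooth* if the sequences of colors along the edges take finitely many values and, given these, the jump locations have a joint density. It is a *pattern* if, moreover, those values have rational probabilities, each edge has at most one jump, and the jumps are conditionally independent and uniform.

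Cut every edge into $\ell$ equal parts and approximate densities by step functions. For large $\ell$, this shows that a smooth coloring is arbitrarily close to a pattern on the subdivided network with the same colors. We call this *rounding*.

An *extension* $K'$ of $K$ of side $m$ is built from $m^d$ copies of $K$, called *slots*. We join every pair of distinct vertices of the slots by one or more new edges, and then cut all edges into $\ell\ge2$ equal parts. All our networks are iterated extensions of a single vertex $K_0$, whose copies are called *base points*.

In a coloring of $K'$, the *type* of a base point $x$ consists of its position in its slot and the subset of $V(K)$ that has the color of $x$ in that slot. Its *strong type* consists of its position and the whole partition of $V(K)$ by colors in that slot.

**Definition 2.1 (Successors).** Let $K'$ be an extension of $K$ of side at least $1/\varepsilon$. Let $c'$ be a pattern on $K'$, and $i$ an independent uniform slot. Then $c'$ is an *$\varepsilon$-successor* of a pattern $c$ on $K$ if $c$ can be coupled with $(c',i)$ so that the following hold with probability at least $1-\varepsilon$.

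- **(S1)** Slot $i$ is colored by $g\circ c$ for some $g\in\mathrm{Aut}(G)$, and all neighbors of its colors occur in $c'$.
- **(S2)** If two vertices of the copies of $K$ have the same color, they lie in one component of its class. If they have adjacent colors, $c'$ has a jump between these colors.
- **(S3)** Each color of slot $i$ is carried by some base point of $K'$. The empirical law of the types of its base points is within $\varepsilon$ of a deterministic law $\theta$ that does not depend on the color.

The successor is *strong* if (S3) holds for strong types.

**Lemma 2.2 (Limit lemma).** Let $c_n$ be patterns on $K_n$, $n\ge0$, with $c_{n+1}$ an $\varepsilon_n$-successor of $c_n$ and $\sum\varepsilon_n<\infty$. Then $G$ has a representation with indistinguishable tiles. If the successors are strong, the tiles are indistinguishable with scenery.

We first realize the networks in space, independently of their colors. A *model* of $K$ on a closed cube $Q$ is a continuous map $f:Q\setminus Z\to K$, where $Z\subset\operatorname{int}Q$ is a compact polyhedron of dimension at most $d-2$, such that:

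- **(M1)** The preimage of each point, and of each closed subinterval of an edge, is connected and is a compact polyhedron minus $Z$.
- **(M2)** Near $\partial Q$, the map $f$ is constant and equal to a vertex.
- **(M3)** There are finitely many disjoint *ports* whose images cover $K$ and whose axes lie within distance $1/2$ of $\partial Q$. A port is a piecewise linear (PL) copy of $[0,1]\times[-1,1]^{d-1}$ in $\operatorname{int}Q\setminus Z$ on which $f$ depends only on the first coordinate.

Let $\Lambda$ consist of $\partial Q$, the axes, and a shortest segment from each axis to $\partial Q$. The next construction is a variant of the tunnels in [6, Lemma 5.2]. See [5] for the standard PL facts used.

**Lemma 2.3 (Extending a model).** Let $f$ be a model of $K$ on $Q$, let $K'$ be an extension of side $m$, and let $\delta>0$. On the cube $Q'$ made of $m^d$ copies of $Q$, there is a model of $K'$ that agrees with the copies of $f$ outside the $\delta$-neighborhoods of the copies of $\Lambda$.

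*Proof.* These neighborhoods meet $\operatorname{int}Q'$ in a connected open set $U$. We replace ports by thinner ones with the same axes whenever necessary, and keep them in $U$.

Let $o_i$ be the boundary value of the $i$th copy. For $i\ne1$, divide a thin constant collar of that copy into three shells. Map the outer one to $o_1$, the middle one linearly along a new edge $o_1o_i$, and the inner one to $o_i$. Add a port across the middle shell. The resulting map satisfies (M1) and (M2).

Add the other edges $xy$ one at a time. As $d\ge3$, some simple polygonal arc in $U$, avoiding $Z$ and the axes, joins a preimage of $x$ to a preimage of $y$. Precompose with a PL surjection that has connected fibers, is the identity outside a small neighborhood of the arc, and collapses a cylinder onto the arc. (Straighten the arc and collapse one coordinate at a time.) This preserves (M1).

We may thus assume that the map equals $\omega(t)$ on a PL cylinder
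$$D=\{(t,z):|t|\le2,\ r:=\|z\|_\infty\le2\},$$
where $\omega(t)=x$ for $t\le-1$ and $\omega(t)=y$ for $t\ge1$. Parametrize the new edge by $e(t)$ with the same convention. Redefine the map on $D$ as
$$\omega\bigl(t/(r-1)\bigr)\quad\text{for }r>1,\qquad e\bigl(t/\min(1,2-2r)\bigr)\quad\text{for }r<1 .$$
It extends continuously to $r=1$, $t\ne0$, and we add $\{r=1,t=0\}$ to $Z$.

Preimages of intervals are still polyhedral, and the values on $\partial D$ are unchanged. An old preimage meets $D$ in finitely many slabs, each with connected trace on $\partial D$. It therefore stays connected when $\operatorname{int}D$ is removed. After the change, every point of $D$ mapped to the old network is joined to $\partial D$ within its fiber. Intervals of the new edge also have connected preimages, so (M1) holds. The set $\{r\le1/2\}$ is a new port.

Finally, move the finitely many disjoint axes close to $\partial Q'$ by a PL homeomorphism compactly supported in $U$. ∎

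*Proof of Lemma 2.2.* Start from the constant model on $Q_0=[0,2]^d$. Construct models $f_n$ of $K_n$ on cubes $Q_n$ by Lemma 2.3, choosing $\delta_n<1/2$ as follows.

Call the preimages under $f_n$ of the classes of $c_n$ *cells*. Let $Q_n^-$ be the set of points of $Q_n$ at distance more than 1 from $\partial Q_n$. Let $U_n$ be the closed $\delta_n$-neighborhood of $\Lambda_n$. We require that, with probability at least $1-2^{-n}$:

- (a) points of $Q_n^-$ in one component of a cell are joined in that cell outside $U_n$;
- (b) cells that have a common face have one outside $U_n$.

This holds for small $\delta_n$, since a cell meets $Q_n^-$ in finitely many components and $\Lambda_n\cap\operatorname{int}Q_n$ is one-dimensional.

*The tiling.* Given $c_n$, sample $(c_{n+1},i_n)$ from the coupling of Definition 2.1. By induction, $(i_0,\dots,i_n)$ is uniform and independent of $\mathcal F_n=\sigma(c_m,i_m:m>n)$. Identify $K_n$ and $Q_n$ with their $i_n$th copies in $K_{n+1}$ and $Q_{n+1}$. Put the origin at a uniform point of $Q_0$.

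By the Borel–Cantelli lemma, for all large $n$ the conditions (S1)–(S3), (a) and (b) hold, and $Q_n$ does not touch $\partial Q_{n+1}$. So the cubes exhaust $\mathbb R^d$, and there is a limit map $f_\infty$ equal to $f_n$ on $Q_n\setminus U_n$ for large $n$. By (S1), the $c_n$ eventually fit together, up to automorphisms, into a coloring of $\bigcup K_n$ that uses every vertex of $G$.

Let $P_w$ be the interior of the closure of the $f_\infty$-preimage of the class of $w$. These sets are disjoint and polyhedral, and they form a locally finite family. Their closures cover $\mathbb R^d$, because the jumps almost surely avoid the countably many points whose fibers have interior. Each $P_w$ is connected by (S2), (M1) and (a).

By continuity off the singular set, adjacent tiles have adjacent colors. Conversely, if $v\sim w$, then (S2) gives a jump between $v$ and $w$ at all late stages. A small open interval around it has a connected open preimage, which no set of codimension 2 can separate. The two cells thus have a common face, and (b) preserves one in the limit.

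The tiling is the local limit of tilings of $Q_n$ seen from a uniform point, so it is translation invariant. An independent Haar-distributed orthogonal map makes it isometry invariant.

*Indistinguishability.* Call the base point $K_0$ the root. Let $\Phi$ indicate that the tile with the root's color has a given invariant property. Up to isometry, this tile is determined by the sequence $(i_n)$ and the root's class. The types of the root at successive stages generate this information, since the vertices become dense.

Hence $\mathbf E|\Phi-\Phi_n|\to0$ for some $[0,1]$-valued functions $\Phi_n$ of the root's type as a base point of $K_{n+1}$. Now condition on $\mathcal F_n$ and on the root's class. This determines $\Phi$, and the root is uniform among the base points of that class in $K_{n+1}$. By (S3), with $\theta_n$ the law given there,
$$\mathbf E|\Phi-\theta_n(\Phi_n)|\le \mathbf E|\Phi-\Phi_n|+o(1)\to0 .$$
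So $\Phi$ is almost surely constant. The same constant applies to every base point, and by (S3) every color is carried by one. With strong types, the argument applies to properties of pairs (tiling, tile). ∎

## 3. Camouflage

A *comb* is a finite union of disjoint closed intervals in $(0,1)$. Colorings of combs are defined as for networks, and smoothness includes the locations of the endpoints.

**Lemma 3.1 (Camouflage lemma).** For integers $k,L\ge1$ and $\varepsilon>0$ there is a random comb $C$ with the following properties.

1. The point $\max C$ is uniform on $(0,1)$. The comb lies in one of the *lanes* $((j-1)/L,j/L)$, and its law is invariant under rotation by $1/L$.
2. Let $Y$ be a connected graph on at most $k$ vertices, and let $u,u'\in Y$. There is a smooth random coloring of $C$ using all vertices of $Y$, with color $u'$ at $\max C$ and color $u$ at all other endpoints, in which the closure of each class has law within $\varepsilon$ of that of $C$.

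*Proof.* It suffices to treat $L=1$ and then shrink the comb into a uniform lane.

Let $A$ be a comb whose endpoints are marked red or blue. We *split* it, with parameters $(h,\delta)$, treating its intervals $I$ independently. A fair coin makes a central piece of $I$ red or blue. At each end we put $m$ short pieces, so that red and blue alternate throughout $I$. Here $m$ is uniform among the $h$ numbers in $\{1,\dots,2h\}$ that give the outermost piece the marked color. The short pieces have independent lengths, uniform on $(0,\min(\delta,|I|/(5h)))$. Let $R(A)$ be the red set obtained when all marks are red.

Suppose that $A$ is random, has boundedly many intervals, and has a joint density of endpoints given the marks. *Then the red set and the blue set are both arbitrarily close in law to $R(A)$, if $h$ is large and then $\delta$ is small.*

Indeed, with high probability all intervals are longer than $5h\delta$. Discard the outermost piece at each blue mark. What remains is a splitting with red marks, with two differences. The law of $m$ has changed by at most $1/h$ at each such end. Also, some endpoints have moved by independent amounts of size at most $\delta$, which is negligible because translation is continuous in $L^1$. The claim for blue is symmetric.

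Let $C_0=[UV,V]$, with $U,V$ independent and uniform on $(0,1)$. Let $C_j=R_j(C_{j-1})$, where $R_j$ has parameters $(h_j,\delta_j)$ to be chosen. Note that $\max C_j=V$. Take $C=C_j$ with $j$ uniform in $\{1,\dots,j_0\}$, where $j_0>2k/\varepsilon$.

To color $C_j$, label its endpoints by $u,u'$ as required and fix a spanning tree of $Y$. Delete an edge $xy$ of the tree. Call the part containing $x$ red and the other part blue. Mark the endpoints according to their labels, and split with parameters $(h_{j+1},\delta_{j+1})$. Label each new cut by $x$ on its red side and $y$ on its blue side.

Continue with each of the two combs and its subtree, using $(h_{j+r},\delta_{j+r})$ in round $r$, until the subtrees are single vertices. The result is a smooth coloring with the prescribed end colors, and it uses all of $Y$.

Each pair $(h_i,\delta_i)$ is applied to finitely many input laws, which depend only on earlier parameters. We can therefore choose the pairs successively so that every splitting has error below $\varepsilon/(2k)$. A class produced in $r<k$ rounds is then within $\varepsilon/2$ of $C_{j+r}$. Since $r$ does not depend on $j$, averaging over $j$ adds an error of at most $k/j_0$. ∎

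## 4. Representing 2-connected graphs by indistinguishable tiles

Let $c$ be a pattern on $K$ with colors in a finite set $F$. A *shape* is a nonempty subset of $V(K)$. Write $\lambda_w(S)$ for the probability that $S$ is exactly the set of vertices colored $w$. A *frame* is a family of pairwise disjoint shapes, no two of which are joined by an edge.

**Definition 4.1 (Balanced patterns).** The pattern is *$\eta$-balanced* if there are a positive function $q$ on $F$, a positive function $\nu$ on shapes, and a partition of all shapes into frames $\varphi$, such that
$$\sigma_w(S):=q(w)\nu(S)-\lambda_w(S)>0\ \text{ for all }w,S,\qquad \sum_\varphi\max_{S\in\varphi}\sum_{w\in F}\sigma_w(S)<\eta. \tag{4.1}$$

The numbers $\sigma_w(S)$ measure the missing shapes. The sum counts the extra slots needed to supply them, since one slot can hold a whole frame.

**Proposition 4.2 (Inductive step).** Let $G$ be 2-connected, with infinite orbits. For every $\eta'>0$, an $\eta$-balanced pattern has an $\eta'$-balanced $3\eta$-successor.

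*Proof.* We may take $q$ and $\nu$ rational, with $\nu$ a probability measure.

**Step 1: equalizing the records.** We use three kinds of *items*: *real items*, which are possible vertex colorings of $c$; *requests* $(w,S)$; and *fillers* $(w,\varphi)$. A *section* is a finite list of items. The *record* of $w$ in a section lists, in order, its shapes in the real items, the shapes in its requests, and the frames in its fillers.

Let $\mathcal E$ be the probability measure that gives each real item its probability divided by $z$, and each request the weight $\sigma_w(S)/z$. Here $z$ is the normalizing constant. An $\mathcal E$-distributed item gives $w$ the shape $S$ with probability $p_w\nu(S)$, where $p_w=q(w)/z$.

For a large integer $s_0$, start with the measure on sections
$$\sum_{s=2}^{s_0}\frac{\mathcal E^{\otimes s}}{s(s-1)}. \tag{4.2}$$
These weights are familiar from the Bolthausen–Sznitman coalescent [2], and we use their stability under thinning. The records of $w$ of length $j\ge1$ have measure $t_w(j)\nu^{\otimes j}$, where
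$$t_w(j)=\sum_{s=2}^{s_0}\frac1{s(s-1)}\binom sj p_w^j(1-p_w)^{s-j}.$$
For $j\ge2$ we have $\binom sj/(s(s-1))=\binom{s-2}{j-2}/(j(j-1))$, so the infinite sum equals $p_w/(j(j-1))$. For $j=1$ it equals $p_w\log(1/p_w)$. Thus $t_w(j)\le p_w\tau(j)$, where $\tau(j)=1/(j(j-1))$ for $j\ge2$ and $\tau(1)$ is a fixed rational number exceeding every $\log(1/p_w)$.

For each $w$ and $j\le s_0$, add the sections consisting of $j$ requests of $w$, with measure $(p_w\tau(j)-t_w(j))\nu^{\otimes j}$. Put $\kappa=\sum_{s=2}^{s_0}1/(s-1)$. Since $\sum_j jt_w(j)=p_w\kappa$, the weighted number of added requests is $\tau(1)\sum_wp_w$, which does not depend on $s_0$. The weighted number of real items is $\kappa/z$, which tends to infinity.

Let $N_\varphi>0$ be the largest weighted number of requests for any one shape in $\varphi$. By (4.1), for large $s_0$,
$$\sum_\varphi N_\varphi<\eta\kappa/z. \tag{4.3}$$
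Now add one-item sections $(w,S)$ and $(w,\varphi)$, with weights proportional to $q(w)$, until each $S\in\varphi$ has $N_\varphi$ requests and $\varphi$ has $N_\varphi$ fillers.

All weights are rational. Multiplying them, and the $N_\varphi$, by a suitable integer gives a finite list of $M$ sections. By construction, there is a function $n$ such that for each $w\in F$ and each nonempty record $\rho$,
$$\#\{\text{sections in which }w\text{ has record }\rho\}=q(w)\,n(\rho). \tag{4.4}$$
We choose the multiplier so that $N_\varphi\ge|F|s_0$ for all $\varphi$, and so that the number of real items plus $\sum N_\varphi$ equals $m^d$ with $m\ge1/\eta$.

**Step 2: assigning slots and colors.** Each real item gets its own slot. Each frame $\varphi$ gets $N_\varphi$ *service slots*. A service slot receives one filler for $\varphi$ and one request for each $S\in\varphi$, all from different sections.

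Such an assignment exists by König's theorem that a bipartite multigraph of maximum degree $N$ has a proper $N$-edge-coloring. Put the sections on one side, and the shapes of $\varphi$ together with a filler symbol on the other. The items are the edges. Degrees are at most $N_\varphi$ on the first side and exactly $N_\varphi$ on the second.

Whenever $w$ has a shape $S\in\varphi$ in a real item, we also *ban* $w$, on behalf of that section, from one service slot of frame $\varphi$. As $N_\varphi\ge|F|s_0$, we can arrange that each section has at most one request, filler or ban in any slot.

Choose a finite set $F^+\supset F$ that contains, for each $w\in F$, all neighbors of $w$ and paths between them avoiding $w$. Since orbits are infinite, there are automorphisms $g_1,\dots,g_M$ with the sets $g_jF^+$ disjoint. Let $X$ be a finite 2-connected induced subgraph containing these sets.

Match the sections with $g_1,\dots,g_M$ uniformly at random, and apply each automorphism to all colors of its section. Independently, permute the slots uniformly.

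For a service slot, let $W$ be the set of colors that have a request, filler or ban there. It has at most one element in each $g_jF^+$, and that element lies in $g_jF$. Paths can be rerouted around these elements. So $X\setminus W$ is connected and contains all neighbors of $W$.

**Step 3: coloring.** We use Lemma 3.1 with $k=|X|$, and with $L$ and $\varepsilon$ to be chosen. All combs, jumps and coins below are conditionally independent.

Color each real slot by its item, with uniform jumps. In a service slot, give each requested shape its color, and give the other vertices the filler color $b$. Edges with equal end colors are monochromatic.

Every other edge of a service slot runs from color $b$ to a requested color $w$. Put on it a comb $C$ colored by $X\setminus W$, with $u\sim b$ and $u'\sim w$. Color $[0,\max C]\setminus C$ by $b$ and $(\max C,1]$ by $w$. Because $\max C$ is uniform, *the class of a color with shape $S$ has the same law in a service slot as in a real slot*.

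Next, fix an order on the vertices of the slots, and join each pair $x<y$ by two new edges oriented from $x$ to $y$. Let $a,b$ be the colors of $x,y$. A fair coin decides which edge receives which of the following two colorings.

- If $a=b$, one edge is monochromatic. The other carries a comb colored by $X\setminus\{a\}$, with $u=u'\sim a$, and has color $a$ elsewhere.
- If $a\ne b$, partition $X\setminus\{a,b\}$ into $Y_1,Y_2$ so that each $Y_j\cup\{b\}$ is connected and contains a neighbor of $a$. Edge $j$ carries a comb $C$ colored by $Y_j\cup\{b\}$, with $u\sim a$ and $u'=b$. It has color $a$ on $[0,\max C]\setminus C$ and color $b$ after $\max C$.

For $a\sim b$ we take $Y_1=\emptyset$. Otherwise, take two internally disjoint paths from $a$ to $b$, and extend their union minus $a$ to a spanning tree of $X\setminus\{a\}$. Delete $b$ from this tree, and let $Y_1$ be the component containing the interior of the first path.

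The coloring is smooth. Round it finely, with $\ell$ a multiple of $L$, to obtain a pattern $c'$ on an extension $K'$.

**Step 4: $c'$ is a successor.** Before rounding, (S2) always holds and all colors of $X$ occur. By (4.3), a uniform slot is real with probability at least $1-\eta$. Given this, its item has the law of $c$, which proves (S1).

The section of a uniform real item has length $s$ with probability $1/(\kappa(s-1))$, and its other $s-1$ items are independent with law $\mathcal E$. As $s_0\to\infty$, this length tends to infinity in probability. So with high probability every $w\in F$ has a long record in that section, with empirical law close to $\nu$.

The base points of the corresponding color are exactly those in the shapes of its record. This gives (S3), with $\theta(x,S)$ proportional to $\nu(S)\mathbf 1_{x\in S}$. Taking $s_0$ large and the rounding fine makes the total failure probability at most $3\eta$.

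**Step 5: $c'$ is balanced.** Fix $w\in X$ and condition on the matching of sections with automorphisms. Let $\rho$ be the record of $w$, taken to be empty if $w$ lies in no $g_jF$. From the viewpoint of $w$, there are four kinds of slots:

1. those where it has a given shape $S$;
2. those where it is the filler for a given frame;
3. service slots of a given frame with $w\notin W$;
4. all others, where it is absent.

The number of slots of each kind, for each shape or frame, is determined by $\rho$. For the third kind this is the purpose of the bans. Each entry of $\rho$, real or not, puts $w$ into $W$ in exactly one service slot of the corresponding frame.

The slots are uniformly arranged. Given their kinds, Lemma 3.1 determines the law of the class of $w$ on each of them, up to an error of $\varepsilon$ per edge.

The same holds on each pair of new edges. If $w$ is neither end color, it receives approximately a copy of $C$ on one of the two edges, chosen uniformly, and nothing on the other. If $w$ is an end color, its class is, up to the coin, a fixed function of exact or approximate copies of $C$. That function depends only on which ends have color $w$.

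Hence the vertex class of $w$ in $c'$ has conditional law arbitrarily close to a law $\pi_\rho$ that depends only on $\rho$. Regard these laws as measures on shapes by discarding the empty set, and put
$$\nu_0=\pi_\emptyset,\qquad \nu_1=\frac1M\sum_{\rho\ne\emptyset}n(\rho)\pi_\rho .$$
Define $q'(g_jv)=q(v)$ for $v\in F$, and $q'=0$ elsewhere on $X$. By (4.4), the shape probabilities of $c'$ satisfy
$$|\lambda'_w(S)-q'(w)\nu_1(S)|\le\nu_0(S)+\nu_2(S),$$
where $\nu_2$ is a strictly positive measure. For fixed $L$, its mass $|\nu_2|$ can be made arbitrarily small by the choice of $\varepsilon$ and the rounding. The set $X$, the function $q'$ and a bound on $|\nu_1|$ are fixed before all these choices.

The measure $\nu_0$ lives on shapes that, on each edge before subdivision, are contained in a single lane. It is invariant under the simultaneous rotation of all these edges by $1/L$. Each orbit of such a shape is a frame of $L$ shapes. Use these orbits as frames, and let every other shape be a frame by itself.

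For $\alpha>0$, set $\tilde q=q'+\alpha$ and $\tilde\nu=\nu_1+(2/\alpha)(\nu_0+\nu_2)$. Then
$$0<\tilde q(w)\tilde\nu-\lambda'_w\le\alpha\nu_1+\Bigl(3+\frac{2q'(w)}\alpha\Bigr)(\nu_0+\nu_2).$$
So the sum in (4.1) for $c'$ is at most
$$\alpha|X||\nu_1|+|X|\Bigl(3+\frac{2\max q'}\alpha\Bigr)\Bigl(\frac1L+|\nu_2|\Bigr).$$
Choose $\alpha$, then $L$, then $\varepsilon$ and the rounding, to make this smaller than $\eta'$. ∎

*Proof of Theorem 1.3.* A constant coloring of $K_0$ is $\eta$-balanced for every $\eta>0$. If the orbits are infinite, iterate Proposition 4.2 with $\eta_n=2^{-n-2}$ and apply Lemma 2.2.

Otherwise, since $G$ is connected and locally finite, all orbits are finite, and there are infinitely many of them. Suppose that a representation with indistinguishable tiles exists. All its tiles have the same deterministic upper density $\beta$.

The union $P_O$ of the tiles in an orbit $O$ does not depend on the chosen isomorphism with $G$, so it is a stationary random set. By the ergodic theorem it has a density, with mean $\mathbf P(0\in P_O)$. Hence
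$$\beta\le\mathbf P(0\in P_O)\le|O|\beta .$$
These infinitely many probabilities sum to 1, which is impossible both for $\beta=0$ and for $\beta>0$. ∎

## 5. Indistinguishability with scenery

Theorem 1.4 is a geometric counterpart of known facts about cocycles. Amenable groups admit ergodic cocycles (Golodets and Sinel'shchikov [3]), and ranges of cocycles of amenable actions are amenable (Zimmer [7]).

**Lemma 5.1 (Averaging).** Let $H\le\mathrm{Aut}(G)$ be closed, amenable and transitive. For finite $F\subset V(G)$ and $\varepsilon>0$, there is a random $g\in H$, taking finitely many values with rational probabilities, such that the laws $m_v$ of $gv$, $v\in F$, are within $\varepsilon$ of each other.

*Proof.* Write $v=h_vo$ with $h_v\in H$. By Reiter's condition, some probability measure on $H$ is almost invariant under right multiplication by every $h_v$. For $g$ with this law, each $gv$ is close in law to $go$. The restriction $g|_F$ takes countably many values, so we can truncate and approximate the weights by rationals. ∎

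*Proof of Theorem 1.4.* Suppose that $H$ exists. By Lemma 2.2, it suffices to find a strong $\eta$-successor of any pattern $c$, for any $\eta>0$. Let $F$ be the set of colors of $c$, and take $g$ from Lemma 5.1, independent of $c$.

Color the slots by independent copies of $g\circ c$. Join each pair of their vertices by an edge colored along a shortest path in $G$. Add one more edge, colored along a walk that visits all neighbors of the colors in the slots. Place the jumps uniformly and round. This gives (S1) and (S2).

Call $w$ *good* if $\min_v m_v(w)\ge(1-\beta)\max_v m_v(w)$. For fixed $\beta$ and $\varepsilon\to0$, all colors of a given slot are good with probability tending to 1.

The expected number per slot of base points of color $w$ and strong type $(x,\Pi)$ is
$$\mathbf E\bigl[m_{c(x)}(w);\ c\text{ induces }\Pi\bigr].$$
For good $w$, this is proportional to $\mathbf P(c\text{ induces }\Pi)$, up to a factor in $[1-\beta,1]$. Only finitely many colors can occur, so the law of large numbers gives the strong form of (S3) once there are enough slots.

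Conversely, suppose that a representation has tiles that are indistinguishable with scenery. Let $\Gamma=\mathrm{Aut}(G)$. The amenable group $E=\mathrm{Isom}(\mathbb R^d)$ acts ergodically on the probability space $\Omega$ of tilings.

Choose isomorphisms $\phi_\omega$ from $G$ to the adjacency graph of $\omega$ in a Borel way. This is possible because those sending a fixed vertex $o$ to a given tile form a compact set. Then $E$ acts on $\Omega\times\Gamma$ by
$$\gamma(\omega,h)=(\gamma\omega,\ \phi_{\gamma\omega}^{-1}\gamma\phi_\omega h),$$
and this action commutes with right multiplication by $\Gamma$. Let $Y$ be the $\Gamma$-space of its ergodic components, that is, the Mackey range of the cocycle.

We use two theorems of Zimmer [7] on locally compact second countable groups. The Mackey range of a cocycle of an ergodic action of an amenable group is an amenable $\Gamma$-space. A homogeneous space $\Gamma/H$ is an amenable $\Gamma$-space if and only if $H$ is amenable.

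A subset of $Y$ invariant under the stabilizer $\Gamma_o$ is, up to null sets, an invariant property of the pair $(\omega,\phi_\omega(ho))$. By assumption it is null or conull. So the compact group $\Gamma_o$ is ergodic on $Y$, and therefore has a conull orbit. Thus $Y=\Gamma/H$ for a closed amenable subgroup $H$.

The $\Gamma_o$-orbits in $\Gamma/H$ are open and so have positive measure. There is consequently only one. Hence $\Gamma=\Gamma_oH=H\Gamma_o$, and $H$ is transitive on $V(G)$. ∎

## 6. Representing regular trees in $\mathbb Z^d$

In this section, a coloring of a lattice cube assigns equal or adjacent vertices of $T_k$ to neighboring sites. It is *linked* if each nonempty class is connected and meets all $2d$ faces.

**Lemma 6.1 (Gluing).** Let $c^1,\dots,c^N$ be linked colorings of a cube $Q$, where $N$ is a $d$th power. Let $F\subset V(T_k)$ be finite and $\varepsilon>0$. Some larger cube has a linked coloring that uses all of $F$, in which all but an $\varepsilon$-fraction of the sites are covered by disjoint copies of the $c^i$. The copies may be reflected, they avoid the boundary, and there are equally many for each $i$.

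*Proof.* Root the tree at $o$, and write $|v|$ for the depth of $v$. Choose $R$ so that the ball $B(o,R)$ contains $F$ and all colors used. Let $\omega(0),\dots,\omega(R')=o$ be a walk whose range is this ball.

Build a cube $B_i$ from $m^d$ successive mirror images of $c^i$. It is linked. Surround it by a margin of width $R+R'+1$. A margin site $x$ has an $\ell^\infty$-distance $j$ from $B_i$ and a coordinatewise projection $\bar x\in B_i$. Color $x$ by the ancestor of $c(\bar x)$ at depth $\min(|c(\bar x)|,\max(R-j,0))$. A lattice step never changes both $\bar x$ and $j$, so this is a coloring.

Assemble the $N$ padded cubes into one cube. Call a coordinate value *shallow* if it belongs to a margin, or to the first or last copy of $Q$ along a side of some $B_i$. Let $\Sigma$ consist of the sites with all coordinates shallow, together with the edges of the padded cubes. It is connected.

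Every monochromatic component meets $\Sigma$. This is clear for sites in $B_i$ and for margin sites with $j\ge R$. A margin site that has color $c(\bar x)$ is joined to $\bar x$ in that color. From any other site, walk towards a corner while keeping $j$ fixed. The color does not change before we reach $\Sigma$ or a site of the previous kind.

At two opposite corners of the whole cube, recolor the sites at $\ell^\infty$-distance $j\le R'$ by $\omega(j)$. This happens inside $\Sigma$, and now every color meets every face.

Divide each axis into single shallow values and maximal runs of other values. Products of these intervals are *bricks*. Then $\Sigma$ is a union of $r$ monochromatic bricks, with $r$ independent of $m\ge3$. Replace each shallow hyperplane by $3^r$ identical ones. For large $m$, every interval can now be trisected $r$ times.

Suppose that some color has two components in $\Sigma$. A shortest path between them in the graph of components maps to a closed walk in the tree, and that walk must backtrack. So some component $A$ touches two distinct components of the same color $v$.

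Take a simple path of bricks through $A$ between these two components, and trisect all intervals. In each brick of the path, recolor by $v$ the central sub-brick and the sub-bricks at the centers of the entry and exit faces. The recolored sites touch only the color $v$ and the color of $A$. The rest of $A$ stays connected, since $d\ge3$. No site on the boundary of $\Sigma$ changes.

Each such move reduces the number of components in $\Sigma$. After fewer than $r$ moves, the coloring is linked. For each $i$, the $(m-2)^d$ copies with no shallow coordinate are untouched, and the proportion of sites they cover together tends to 1 as $m\to\infty$. ∎

*Proof of Theorem 1.5.* Let $c_0$ color a single site $x_0$. Given a linked coloring $c_n$ of $Q_n$, apply Lemma 5.1 to its colors and to an end stabilizer, with error $2^{-n-1}$. List the resulting automorphisms with multiplicity as $g_1,\dots,g_N$, with $N$ a $d$th power. Obtain $c_{n+1}$ on $Q_{n+1}$ from Lemma 6.1, applied to the colorings $g_i\circ c_n$. Take $\varepsilon=2^{-n-1}$, and let $F$ contain all neighbors of their colors.

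Let $\iota_n:Q_n\to Q_{n+1}$ be independent, uniformly chosen copies. Put $x_{n+1}=\iota_n(x_n)$, with one exception: with probability equal to the uncovered fraction, let $x_{n+1}$ be a uniform uncovered site instead. Then $x_n$ is uniform in $Q_n$, and almost surely there are finitely many exceptions.

The nested cubes therefore form a rooted colored lattice. Identify it with $\mathbb Z^d$ by a uniformly chosen isomorphism sending the root to the origin, and open the monochromatic edges. This percolation is invariant, being the local limit of cubes seen from a uniform site. All classes are connected and all colors occur. The adjacency graph of the clusters is thus a connected spanning subgraph of $T_k$, so it equals $T_k$.

Let $\Phi$ indicate an invariant property of the percolation together with the root's cluster. Approximation by local functions gives $\Phi_n:Q_n\to[0,1]$ with $\mathbf E|\Phi-\Phi_n(x_n)|\to0$.

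Outside an event of vanishing probability, $\Phi$ is also a function of $c_{n+1}(x_{n+1})$ and $(\iota_m)_{m>n}$. By the choice of the $g_i$, these variables are asymptotically independent of $x_n$ in total variation. Hence $\mathbf E\Phi^2=(\mathbf E\Phi)^2$, and $\Phi$ is almost surely constant. By invariance, the same constant applies to the cluster of every site. ∎

## 7. Questions and further directions

Without scenery, our results do not settle Question 1.2 for transitive graphs that have cut vertices and no amenable transitive group. The standard Cayley graph of $\mathbb Z_2*\mathbb Z_3$ is an example. The difficulty is that the tile of a cut vertex determines the components of its complement, and the two parallel edges in Step 3 cannot conceal this information.

**Question 7.1.** Does every transitive graph with a cut vertex have a representation with indistinguishable tiles?

Theorems 1.3 and 1.4 do not carry over to the lattice unchanged. A cycle of adjacent clusters lifts to a closed path in $\mathbb Z^d$, and such paths are generated by unit squares. The cycle space of the adjacency graph is therefore generated by cycles of length at most 4. This excludes the hexagonal lattice, for instance.

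**Question 7.2.** Which transitive graphs are adjacency graphs of invariant percolations on $\mathbb Z^d$ with indistinguishable clusters?
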